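\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ec}{\exp^{\ast}}
\numberwithin{equation}{section}

\begin{document}
\title[$M(x)=o(x)$ for Beurling numbers]{A real variable proof of
$M(x)=o(x)$ for Beurling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debruyne, Diamond, and Vindas proved $M(x)=o(x)$ for Beurling
generalized numbers under three hypotheses: a Chebyshev upper bound,
positive density of the integers, and an integral estimate for the
remainder in the density formula. We give a short real variable proof
that uses positive density alone. One of its two lemmas also yields
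their other theorem, in which the hypotheses are the PNT and
$N(x)\ll x$.
\end{abstract}

\maketitle

\section{Introduction}

The estimate $M(x)=o(x)$ for the partial sums of the Moebius function
is one of the standard forms of the Prime Number Theorem (PNT). In 1984
Daboussi \cite{Dab} proved it elementarily by separating the small
prime factors of an integer from the large ones. We shall carry a
variant of his separation over to Beurling generalized (g-)numbers.

A g-number system is understood here in the wide sense of \cite{DZ}. It
is given by a non-decreasing right continuous function $\Pi$ on
$[1,\infty)$ with $\Pi(1)=0$, from which one forms
\[
\dd N=\ec(\dd\Pi),\qquad \dd M=\ec(-\dd\Pi),\qquad
\dd\psi=\log t\,\dd\Pi,
\]
and $\zeta(s)=\int_{1^-}^\infty t^{-s}\,\dd N(t)$. The exponential is
taken with respect to multiplicative convolution, so $\dd M$ is the
convolution inverse of $\dd N$. For an unbounded sequence of g-primes
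$1<p_1\le p_2\le\cdots$ one takes $\Pi(x)=\sum_{p_i^k\le x}1/k$. Then
$N$ counts the g-integers and $M$ sums their Moebius function.

Debruyne, Diamond, and Vindas \cite{DDV} gave two criteria for
$M(x)=o(x)$. The main one requires a Chebyshev bound $\psi(x)\ll x$, a
positive density $N(x)\sim ax$, and an integral bound for $N(x)-ax$.
Debruyne, Maes, and Vindas \cite[Cor.~1.2]{DMV} later removed the last
requirement, and theirs is the strongest result of this kind known to
us. In Section~\ref{sec:density} we show by a simpler argument that
density by itself is enough. The second criterion of \cite{DDV}, which
assumes the PNT, is recovered in Section~\ref{sec:PNT}. We close with
two examples.

We recall the little convolution calculus that is needed
(cf.~\cite{DZ}). Measures live on $[1,\infty)$ and have finite
variation on bounded sets. Their distribution functions are right
continuous and vanish for $x<1$. By Fubini's theorem,
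\[
\int_{1^-}^x \dd F*\dd G=\int_{1^-}^x F(x/t)\,\dd G(t)
=\int_{1^-}^x G(x/t)\,\dd F(t).
\]
The map $\ec(\dd F)=\sum_{n\ge0}\dd F^{*n}/n!$ takes sums to
convolutions and commutes with multiplication by $t^{-\eps}$. Termwise
comparison shows that $|\ec(\dd F)|\le\ec(\dd G)$ if $|\dd F|\le\dd G$;
in particular $|\dd M|\le \dd N$. Finally, if $F(x)/x\to c$ and
$\int_{1^-}^\infty t^{-1}|\dd G(t)|<\infty$, then dominated convergence
gives Wintner's mean value formula
\begin{equation}\label{eq:W}
\lim_{x\to\infty}\frac1x\int_{1^-}^x F(x/t)\,\dd G(t)
=c\int_{1^-}^\infty\frac{\dd G(t)}{t}
=c\int_1^\infty\frac{G(t)}{t^2}\,\dd t .
\end{equation}

\section{Density hypothesis}\label{sec:density}

Our main result makes no assumption on the distribution of the g-primes.

\begin{theorem}\label{th:main}
If a g-number system satisfies $N(x)\sim ax$ for some $a>0$, then
$M(x)=o(x)$.
\end{theorem}

This contains \cite[Thm.~3.1]{DDV}, where it is also assumed that
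$\psi(x)\ll x$ and that, for some $\beta\in(0,1/2)$,
\[
\int_1^\infty\frac{|N(x)-ax|}{x^{\sigma+1}}\,\dd x\ll(\sigma-1)^{-\beta},
\qquad 1<\sigma<2 .
\]
The proofs in \cite{DDV} and \cite{DMV}, like the earlier work of Zhang
\cite{Zhang}, follow Hal\'asz's method. They combine Perron inversion,
mean square estimates on vertical lines, and a locally uniform bound
for $1/\zeta(s)$ drawn from the 3-4-1 inequality. None of these is used
below, and $\zeta$ is evaluated only at real points.

The Chebyshev bound can now be dropped from \cite[Cor.~3.3]{DDV} too.

\begin{corollary}
If $\int_1^\infty|N(x)-ax|\,x^{-2}\,\dd x<\infty$ for some $a>0$, then
$M(x)=o(x)$ and
\begin{equation}\label{eq:m}
m(x):=\int_{1^-}^x\frac{\dd M(t)}{t}
=\frac{M(x)}x+\int_1^x\frac{M(t)}{t^2}\,\dd t
\end{equation}
tends to $0$.
\end{corollary}

\begin{proof}
For each $\lambda>1$ we have
$\int_x^{\lambda x}N(t)t^{-2}\,\dd t\to a\log\lambda$. As $N$ is
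monotone, letting $\lambda\to1$ gives $N(x)\sim ax$, and so
$M(x)=o(x)$. The passage from $M$ to $m$ is due to Debruyne and Vindas
\cite[Thm.~2]{DV}, and can be done as follows. Since $\dd M$ inverts
$\dd N$, we have $\int_1^xN(t)M(x/t)\,\dd t/t=\log x$, that is,
\[
a\int_1^x\frac{M(t)}{t^2}\,\dd t=\frac{\log x}{x}
-\int_1^x\frac{N(t)-at}{t^2}\,\frac{M(x/t)}{x/t}\,\dd t .
\]
The right side tends to $0$ by dominated convergence.
\end{proof}

The proof of Theorem~\ref{th:main} rests on two lemmas, both of which
come from one factorization of $\dd M$. For the moment assume only that
$N(x)\le Cx$ for all $x\ge1$. Given $\eps>0$, split $\dd\Pi$ into the
non-negative parts $t^{-\eps}\dd\Pi$ and $(1-t^{-\eps})\,\dd\Pi$, and
put
\begin{gather*}
\dd A=\ec(-t^{-\eps}\dd\Pi)=t^{-\eps}\dd M,\\
\dd B=\ec\big(-(1-t^{-\eps})\,\dd\Pi\big),\qquad
\dd R=\ec\big((1-t^{-\eps})\,\dd\Pi\big).
\end{gather*}
The rules for $\ec$ give
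\begin{equation}\label{eq:factor}
\dd M=\dd A*\dd B,\qquad \dd R=\dd A*\dd N,\qquad
|\dd B|\le\dd R\le\dd N .
\end{equation}
Since $\dd M$ is dominated by $\dd N$ and inverts it, we also have
\begin{equation}\label{eq:mass}
\int_{1^-}^\infty\frac{|\dd A(t)|}{t}\le\zeta(1+\eps)<\infty,\qquad
\int_{1^-}^\infty\frac{\dd A(t)}{t}=\frac1{\zeta(1+\eps)} .
\end{equation}
We write
\[
h(u)=e^{-u}M(e^u),\qquad \alpha=\limsup_{u\to\infty}|h(u)|\le C .
\]

The first lemma says that $|h|$ is, on average, as large as its upper
limit. It is modeled on Daboussi's inequality \cite{Dab}
\[
\limsup_{x\to\infty}\frac{|M(x)|}{x}\le
\prod_{p\le y}\Big(1-\frac1p\Big)\int_1^\infty\frac{|M_y(t)|}{t^2}\,\dd t
\]
for the rational integers, in which $M_y$ sums the Moebius function
over the integers with no prime factor above $y$. There, the range
$t>y$ needs a separate analysis involving estimates for primes. We use
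the weight $t^{-\eps}$ in place of the cutoff at $y$. The counterpart
$A$ of $M_y$ then comes from $M$ itself by an integration by parts, and
no such analysis is needed.

\begin{lemma}\label{lem:large}
If $N(x)\sim ax$ with $a>0$, then
\[
\alpha\le\liminf_{\eps\to0^+}\ \eps\int_0^\infty|h(u)|e^{-\eps u}\,\dd u .
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$. Applying \eqref{eq:W} and \eqref{eq:mass} to
$\dd R=\dd A*\dd N$, we get $R(x)/x\to a/\zeta(1+\eps)$. Let
$G(t)=|A(t)|$, so that $|\dd G|\le|\dd A|$ by the triangle inequality.
By \eqref{eq:factor},
\[
|M(x)|=\Big|\int_{1^-}^xA(x/t)\,\dd B(t)\Big|
\le\int_{1^-}^xG(x/t)\,\dd R(t)=\int_{1^-}^xR(x/t)\,\dd G(t),
\]
and a second use of \eqref{eq:W} gives
\[
\alpha\le\frac{a}{\zeta(1+\eps)}\int_1^\infty\frac{|A(t)|}{t^2}\,\dd t .
\]
Now $A(t)=t^{-\eps}M(t)+\eps\int_1^tM(v)v^{-1-\eps}\,\dd v$. Taking
absolute values and changing the order of integration, we obtain
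\[
\int_1^\infty\frac{|A(t)|}{t^2}\,\dd t
\le(1+\eps)\int_1^\infty\frac{|M(t)|}{t^{2+\eps}}\,\dd t
=(1+\eps)\int_0^\infty|h(u)|e^{-\eps u}\,\dd u .
\]
The lemma follows, because
$\zeta(1+\eps)=(1+\eps)\int_1^\infty N(t)t^{-2-\eps}\,\dd t\sim a/\eps$
as $\eps\to0^+$.
\end{proof}

The second lemma says that $h$ itself has small mean on every long
interval.

\begin{lemma}\label{lem:cancel}
Suppose that $N(x)\le Cx$ and that $\zeta(1+\eps)\to\infty$ as
$\eps\to0^+$. Then $\int_Ih(u)\,\dd u=o(T)$ as $T\to\infty$, uniformly
over intervals $I$ of length $T$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $b(u)=e^{-u}B(e^u)$ for $u\in\mathbb R$. By
\eqref{eq:factor}, $|b|\le C$ and
\[
h(u)=\int_{1^-}^\infty b(u-\log t)\,\frac{\dd A(t)}{t}.
\]
Integrate this over $I$. Since $\int_Ib(u-\log t)\,\dd u$ differs from
$\int_Ib(u)\,\dd u$ by at most $2C\log t$, \eqref{eq:mass} gives
\[
\Big|\int_Ih(u)\,\dd u\Big|\le\frac{CT}{\zeta(1+\eps)}
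+2C\int_{1}^\infty\frac{\log t}{t^{1+\eps}}\,\dd N(t).
\]
The last integral is finite and independent of $I$. Divide by $T$, let
$T\to\infty$, and then let $\eps\to0^+$.
\end{proof}

It remains to observe that a slowly oscillating function that returns
near $0$ at bounded intervals cannot be as large on average as
Lemma~\ref{lem:large} demands, unless $\alpha=0$. This last step is
familiar from elementary proofs of the PNT \cite{Sel,Lev,Dab}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\alpha>0$. Since $|\dd M|\le\dd N$, we have, as
$u\to\infty$ and uniformly for $v\ge u$,
\begin{align*}
|h(v)-h(u)|&\le e^{-v}\big(N(e^v)-N(e^u)\big)+(e^{-u}-e^{-v})N(e^u)\\
&=2a(1-e^{u-v})+o(1).
\end{align*}
Hence, with $\delta=\alpha/(10a)$, there is a $u_0$ such that
\begin{equation}\label{eq:slow}
|h(v)-h(u)|\le\alpha/4\qquad\text{if } u,v\ge u_0
\text{ and } |v-u|\le\delta .
\end{equation}
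Lemma~\ref{lem:cancel} applies, as $\zeta(1+\eps)\sim a/\eps$. So we
can fix $T\ge\delta$ such that $|\int_Ih(u)\,\dd u|\le\alpha T/4$ for
every interval $I$ of length $T$.

Each such $I\subset[u_0,\infty)$ contains a point where
$|h|\le\alpha/4$. If not, \eqref{eq:slow} would force $h$ to keep one
sign on $I$, and then $|\int_Ih(u)\,\dd u|>\alpha T/4$. Using
\eqref{eq:slow} once more, we see that $|h|\le\alpha/2$ on a
subinterval of $I$ of length $\delta$. On the rest of $I$ we use
$|h(u)|\le\alpha+o(1)$. Thus
\[
J_k:=\int_{kT}^{(k+1)T}|h(u)|\,\dd u\le\alpha T-\frac{\alpha\delta}2+o(1),
\qquad k\to\infty .
\]
Since $\eps\sum_{k\ge0}e^{-\eps kT}\to1/T$, Lemma~\ref{lem:large} now
yields
\[
\alpha\le\limsup_{\eps\to0^+}\ \eps\sum_{k=0}^\infty e^{-\eps kT}J_k
\le\alpha-\frac{\alpha\delta}{2T},
\]
a contradiction. Therefore $\alpha=0$.
\end{proof}

\section{PNT hypothesis}\label{sec:PNT}

Lemma~\ref{lem:cancel} does not require a density, and it also shortens
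the proof of the other criterion of Debruyne, Diamond, and Vindas.

\begin{theorem}[{\cite[Thm.~2.1]{DDV}}]
If a g-number system satisfies the PNT, $\psi(x)\sim x$, and
$N(x)\ll x$, then $M(x)=o(x)$.
\end{theorem}

Vindas \cite{Vin} has recently shown that the hypothesis on $N$ cannot
be omitted. We start from Chebyshev's identity, as is done in
\cite{DDV}. Lemma~\ref{lem:cancel} then replaces the study of sign
changes made there.

\begin{proof}
Let $N(x)\le Cx$. The PNT implies $\int_1^\infty t^{-1}\dd\Pi(t)=\infty$,
so
\[
\log\zeta(1+\eps)=\int_1^\infty t^{-1-\eps}\,\dd\Pi(t)\to\infty,
\qquad \eps\to0^+ .
\]
Lemma~\ref{lem:cancel} with $I=[0,\log x]$ and the identity
\eqref{eq:m} give $m(x)=o(\log x)$.

Multiplication by $\log t$ is a derivation for convolution, whence
$\log t\,\dd M=-\dd\psi*\dd M$. Integrating over $[1,x]$ and using
$|M(t)|\le Ct$, we find
\[
M(x)\log x+O(x)
=-x\,m(x)-\int_{1^-}^x\Big(\psi\Big(\frac xt\Big)-\frac xt\Big)\dd M(t).
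\]
Given $\eta>0$, choose $K$ so that $|\psi(y)-y|\le\eta y+K$ for all
$y\ge1$. The last integral has absolute value at most
\[
\eta x\int_{1^-}^x\frac{\dd N(t)}t+KN(x)\le\eta Cx(1+\log x)+KCx .
\]
As $\eta$ is arbitrary, $M(x)\log x=o(x\log x)$.
\end{proof}

\section{Two examples}

The density hypothesis of Theorem~\ref{th:main} cannot be relaxed to
$N(x)\ll x$ together with a positive logarithmic density, by
\cite[Example~4.2]{DDV}. Our first example displays the factorization
\eqref{eq:factor} in the classical case. The second confirms that the
Chebyshev bound we have discarded does not follow from density.

\begin{example}
For the rational integers, $\dd A$, $\dd B$, and $\dd R$ place at $n$
the masses
\[
\mu(n)n^{-\eps},\qquad
\prod_{p^k\|n}p^{-(k-1)\eps}(p^{-\eps}-1),\qquad
\prod_{p\mid n}(1-p^{-\eps}),
\]
respectively, and \eqref{eq:factor} can be checked on prime powers.
Section~\ref{sec:density} thus includes an elementary proof of the
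classical estimate $M(x)=o(x)$ that uses no bounds for primes.
\end{example}

\begin{example}
For each $k\ge1$, adjoin to the rational primes $\lfloor q_k/k^2\rfloor$
g-primes equal to $q_k=2^{k^3}$. The sum of their reciprocals converges.
Hence the counting function $G$ of the g-integers they generate
satisfies $\int_{1^-}^\infty t^{-1}\dd G(t)<\infty$, and
$N(x)=\int_{1^-}^x\lfloor x/t\rfloor\,\dd G(t)$ has positive density by
\eqref{eq:W}. On the other hand,
\[
\psi(q_k)\ge\lfloor q_k/k^2\rfloor\,k^3\log2\gg k\,q_k ,
\]
so $\psi(x)/x$ is unbounded.
\end{example}

\end{document}
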